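\documentclass[amsmath,amssymb,11pt,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\rp}{r_{\rm ph}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{\bf Exact Spin Thresholds for Energy Extraction by Magnetic Reconnection from Kerr and Einstein-AdS SU(N)-Nonlinear Sigma Model Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when magnetic reconnection can produce a negative-energy plasmoid whose partner escapes. The background is the rotating Einstein-AdS-SU($N$)-NLSM black hole, which includes Kerr and Kerr-AdS. For any equatorial inflow, geodesic or not, the necessary and sufficient condition is one explicit inequality, linear in the upstream four-velocity. The proof covers all magnetizations and ejection directions and keeps the pressure term. For circular and freely plunging plasma we obtain the sharp spin threshold as a function of the coupling $K$, the flavor number $N$ and the AdS radius $l$. In Kerr, the threshold is $a\simeq0.8002M$ for the plunge from the innermost stable circular orbit and $a\simeq0.7656M$ for the best bound plunge, below the recently reported limit $0.8005M$. For plasma drifting in an energy-extracting magnetosphere there is no threshold: with a suitable ejection direction, the partner escapes at every nonzero spin. In the Blandford-Znajek split monopole, the least magnetization that achieves this is asymptotic to $(16+4\sqrt{17})M^2/a^2$ as $a\to0$.
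\end{abstract}
\maketitle

\section{Introduction}

A rotating black hole can give up part of its mass. In the Penrose process \cite{penrose}, it absorbs a fragment of negative energy while a second fragment carries the surplus away. The fragments must separate at relativistic speed \cite{bpt,wald}, which has directed attention to electromagnetic mechanisms such as that of Blandford and Znajek (BZ) \cite{bz}. Magnetic reconnection supplies the required speed, because it expels two plasmoids in opposite directions at nearly the Alfv\'en velocity. This route was proposed by Koide and Arai \cite{koide} and developed by Comisso and Asenjo \cite{ca}. It was extended from circular to plunging flows in Refs.~\cite{chen,shen}.

A central question is how slowly the hole may rotate. Aslam \emph{et al.} \cite{aslam} studied it for the rotating Einstein-AdS-SU($N$)-nonlinear sigma model (RASN) black hole, whose static seed is supported by pionic matter \cite{static}. From parameter plots they reported extraction down to $a\approx0.7M$ on circular orbits and $a\approx0.2M$ in the plunging region. Their test is the sign of the plasmoid energies at the reconnection point. The later motion of the plasmoids is not followed.

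Several recent works bear on that motion in Kerr spacetime. YuChih and Shen \cite{ys} found numerically that, for plasma plunging from the innermost stable circular orbit (ISCO), the partner of a negative-energy plasmoid cannot escape below $a=0.8005M$. Wan \emph{et al.} \cite{wan} found $a\simeq0.944M$ for ejection tied to the field lines of a split monopole. Reference~\cite{global} proves that neutral particles supplied from infinity can return a net gain if and only if $a>M/\sqrt2$, a value found earlier for decays at a turning point \cite{zp}. Ben Achour and El Mellah \cite{be} showed that plasma drifting in a BZ magnetosphere yields negative-energy plasmoids at arbitrarily small spin. Their result is local and imposes no escape condition.

In this paper we solve the problem with the escape condition included. As in Refs.~\cite{ca,shen,aslam,ys,be}, the ejection direction is a free parameter. Theorem~\ref{t1} is a necessary and sufficient criterion for any equatorial inflow. Theorem~\ref{t2} and Proposition~\ref{p2} turn it into exact thresholds for free fall. They show that the plasmoids found at $a\approx0.2M$ in Ref.~\cite{aslam} do not escape, and that bound plasma can succeed below the limit of Ref.~\cite{ys}. Theorem~\ref{t3} shows that a magnetically driven inflow has no spin threshold even when escape is required, and gives the sharp cost in magnetization.

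Section {\bf II} collects the geometry. Section {\bf III} describes the reconnection model and treats circular orbits. Section {\bf IV.A} proves the criterion, which is applied to free fall in Section {\bf IV.B} and to magnetic drift in Section {\bf IV.C}. The last section contains our conclusions.

\section{The RASN Black Hole Model and Its Geodesics}

We take the RASN metric from Ref.~\cite{aslam} as a fixed background, with $G=c=1$. We absorb the constant $1-a^2/l^2$ into $t$ and $\phi$, which multiplies all energies by one positive number. Then
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2,
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1-a^2\cos^2\theta/l^2$ and
\begin{equation}
\Delta=a^2-r^2h,\qquad h=\frac{2M}{r}-c_0-\frac{r^2}{l^2},\qquad c_0=1-\kappa+\frac{a^2}{l^2},\qquad \kappa=\frac{kKN(N^2-1)}{6}.
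\end{equation}
Here $k$ is the gravitational coupling. We assume $0\le\kappa<1$ and $0<a<l\le\infty$, and that $\Delta$ has two distinct positive roots. The larger root $r_+$ is the event horizon. Since $\Delta$ is convex, $\Delta'>0$ for $r\ge r_+$. Kerr is the case $\kappa=0$, $l=\infty$.

On the equator $g_{tt}=h$. This function is decreasing, and its zero $r_E>r_+$ is the boundary of the ergosphere.

For a future-directed causal vector $u$ at an equatorial point, put $m^2=-u\cdot u$ and
\begin{equation}
E=-u_t,\qquad J=u_\phi-aE,\qquad P=r^2E-aJ>0,\qquad W=r^2u^r .
\end{equation}
These four quantities are linear in $u$. The scalar product is
\begin{equation}
-r^2\,u_1\cdot u_2=\frac{P_1P_2-W_1W_2}{\Delta}-J_1J_2-u_{1\theta}u_{2\theta}.
\label{dot}
\end{equation}
The geodesic with initial tangent $u$ conserves $E$, $J$ and the Carter constant $\mathcal K=J^2+u_\theta^2|_{\theta=\pi/2}$ \cite{carter}. At radius $x$ it obeys
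\begin{equation}
(\rho^2u^r)^2=\mathcal R(x)=P(x)^2-\Delta(x)(\mathcal K+m^2x^2),\qquad P(x)=x^2E-aJ.
\label{rad}
\end{equation}
For an equatorial photon with $J=jE$ we have $\mathcal R=E^2r^2\mathcal G$, where
\begin{equation}
\mathcal G(r;j)=r^2-2aj+hj^2=r^{-2}\big[r^2-j(a+\sqrt\Delta)\big]\big[r^2-j(a-\sqrt\Delta)\big].
\label{G}
\end{equation}
We also define
\begin{equation}
j_0(r)=\frac{r^2}{a+\sqrt\Delta},\qquad \nu(r)=\sqrt{Mr+r^4/l^2},\qquad\text{so that}\quad r\Delta'=2\Delta+2(\nu^2-a^2).
\label{nu}
\end{equation}

\begin{lemma}\label{l1}
On $r>r_+$, the function $j_0$ has exactly one critical point, the prograde photon orbit $\rp$, and it is a minimum. Moreover,
\begin{equation}
r\le\rp\iff \nu\ge a+\sqrt\Delta\iff r\Delta'\ge4\sqrt\Delta\,(a+\sqrt\Delta),
\label{in4}
\end{equation}
and $r\Delta'>2\sqrt\Delta\,(a+\sqrt\Delta)$ for all $r>r_+$.
\end{lemma}
\pf By (\ref{nu}), $j_0'$ has the sign of
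\[
2\sqrt\Delta\,(a+\sqrt\Delta)-\tfrac12r\Delta'=(a+\sqrt\Delta)^2-\nu^2=2a^2+2a\sqrt\Delta+c_0r^2-3Mr .
\]
This is negative at $r_+$ and positive at large $r$. Differentiating $\mathcal G(r;j_0(r))=0$ twice at a critical point gives $\partial_r\mathcal G=0$ and $2\sqrt\Delta\,j_0''=\partial_r^2\mathcal G=6Mj_0^2/r^3>0$. Every critical point is thus a strict minimum, so there is only one, and (\ref{in4}) follows.

The last claim is equivalent to $\nu^2-a^2>a\sqrt\Delta$. The left side is positive at $r_+$ and increasing, and
\[
(\nu^2-a^2)^2-a^2\Delta=r^2\big[(M+r^3/l^2)^2-a^2c_0-3a^2r^2/l^2\big].
\]
The bracket is positive at $r_+$ and has derivative $6r(\nu^2-a^2)/l^2\ge0$. \epf

Write $j_c=j_0(\rp)$, so that the critical impact parameter is $a+j_c$. The cubic $r\mathcal G(r;j_c)$ has a double root at $\rp$, no quadratic term, and constant term $2Mj_c^2$. Therefore
\begin{equation}
\mathcal G(r;j_c)=\chi(r)^2,\qquad \chi(r)=j_c\,(r-\rp)\sqrt{\frac{M(r+2\rp)}{r\,\rp^3}} .
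\label{chi}
\end{equation}
Note that $\chi$ changes sign at the photon orbit.

\begin{lemma}\label{l2}
Consider a future-directed causal geodesic that meets the equator. At the radii it visits outside the horizon:

(a) $J\le j_0(r)E$.

(b) $P/\Delta$ is a decreasing function of $r$.

(c) If the geodesic is timelike, it falls into the hole in each of these cases: $E<0$; $u^r\le0$ at some $r\le\rp$; it never gets beyond $\rp$.
\end{lemma}
\pf Since $\mathcal K\ge J^2$, Eq.~(\ref{rad}) gives $r^2E\ge aJ+\sqrt\Delta|J|$. This proves (a), and shows that $E<0$ confines the orbit to $r<r_E$. Part (a) is equivalent to $P\ge\sqrt\Delta\,j_0E$.

The derivative of $P/\Delta$ has the sign of $2rE\Delta-P\Delta'$. This is clearly negative for $E\le0$, and it is negative for $E>0$ by (a) and Lemma~\ref{l1}. This proves (b).

Similarly, the derivative of $P/\sqrt\Delta$ has the sign of $4rE\Delta-P\Delta'$, which is nonpositive if $E\le0$ or $r\le\rp$. In those ranges $\mathcal R/\Delta=P^2/\Delta-\mathcal K-m^2r^2$ has a strictly negative derivative when $m>0$. Any zero of $\mathcal R$ there is simple and turns the orbit inward, and inward motion never stops. This proves (c). \epf

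\section{ENERGY EXTRACTION IN THE CIRCULAR ORBIT REGION}

\subsection{The Reconnection Process}

Let plasma with equatorial four-velocity $U$ reconnect at an equatorial X-point. In the Comisso-Asenjo model, the plasmoids have four-velocities and energies at infinity per enthalpy \cite{ca,chen}
\begin{equation}
u_\pm=\gamma\,(U\pm v\,n),\qquad \gamma=\sqrt{1+\sigma},\quad v=\sqrt{\frac{\sigma}{1+\sigma}},\qquad e^\infty_\pm=E(u_\pm)-\frac{p}{w\,u_\pm^t}.
\label{model}
\end{equation}
Here $\sigma$ is the magnetization and $n$ is a unit vector orthogonal to $U$. We let $n$ point out of the equatorial plane, and we allow any ratio of pressure to enthalpy with $0\le p/w\le1/4$. Reference~\cite{aslam} uses $p/w=1/4$ and $n$ in the plane. A different law $\gamma(\sigma)$ would not change any spin threshold below, provided $\gamma\to\infty$ with $\sigma$.

On the equator,
\begin{equation}
r^2\Delta\,u^t=(r^2+a^2)P+a\Delta J\ge(r^2+a^2-a\sqrt\Delta)P>0,
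\label{ut}
\end{equation}
where the last step uses $a<l$. Hence $-\nabla t$ is future timelike. The perfect-fluid stress tensor of a plasmoid satisfies $T(\partial_t,-\nabla t)=wu^te^\infty$. By the dominant energy condition, $e^\infty<0$ therefore requires $r<r_E$.

Inside the ergosphere, the minimum of $E(u_-)$ over $n$ is $\gamma\big(E-v\sqrt{E^2+h}\big)$, with $E=E(U)$. It is negative when $\sigma h>E^2$, which is Wald's condition \cite{wald}. So any flow that enters the ergosphere produces negative energies once $\sigma$ is large. The real constraint is escape.

Following Refs.~\cite{chen,ys,wan}, we let the plasmoids move on geodesics. We say that \emph{complete extraction is possible} at an X-point if, for every finite $R$, some $\sigma$ and $n$ give $e^\infty_-<0$ with $u_-$ captured and $u_+$ reaching $r=R$. For $l=\infty$ we require escape to infinity. For finite $l$ no massive body reaches infinity, which is the reason for introducing $R$.

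\subsection{Parameter Space for Circular Orbits}

Let $a_c$ be the positive solution of
\begin{equation}
4a^2=Mr_E+\frac{r_E^4}{l^2},\qquad \Big(1-\kappa+\frac{a^2}{l^2}\Big)r_E+\frac{r_E^3}{l^2}=2M .
\label{ac}
\end{equation}
It is unique because $r_E$ does not increase with $a$. Since $\sqrt\Delta=a$ at $r_E$, Lemma~\ref{l1} shows that $\rp<r_E$ exactly when $a>a_c$.

\begin{proposition}\label{p1}
A circular equatorial geodesic flow gives $e^\infty_-<0$ for some $r$, $\sigma$ and $n$ if and only if $a>a_c$.
\end{proposition}
\pf Put $v_\phi=\sqrt\Delta J/P$. A circular orbit is timelike when $|v_\phi|<1$, and $\mathcal R=\mathcal R'=0$ reduces to $(a+\sqrt\Delta\,v_\phi)^2=\nu^2$. In the ergosphere $\sqrt\Delta<a$, so only the root $v_\phi=(\nu-a)/\sqrt\Delta>0$ can be timelike. By (\ref{in4}) it is timelike exactly for $r>\rp$. Such orbits exist in the ergosphere if and only if $\rp<r_E$, and then $\sigma>E^2/h$ suffices. \epf

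We shall see that the extraction can then be made complete. Expanding (\ref{ac}) gives
\begin{equation}
a_c=\frac{M}{\sqrt{2(1-\kappa)}}\left[1+\frac{(7+\kappa)M^2}{4(1-\kappa)^3l^2}+O(l^{-4})\right].
\end{equation}
For every $l$, the threshold increases with $K$ and $N$, because $r_E$ increases with $\kappa$. For $M=k=1$, $l=10$, $K=1/500$ and $N=2$, Eq.~(\ref{ac}) gives $r_E\simeq1.923$ and $a_c\simeq0.718$. This is the exact infimum behind the value $0.70$ read from the corresponding plot in Ref.~\cite{aslam}.

\section{ENERGY EXTRACTION IN THE PLUNGING REGION}

\subsection{The Exact Criterion}

\begin{theorem}\label{t1}
Let $r_+<r<r_E$, and let the upstream velocity $U$ have $E>0$ and $U^r\le0$. The flow need not be geodesic. Complete extraction is possible at $r$ if and only if
\begin{equation}
\boxed{\;r\,|U^r|<\sqrt{h(r)}\,\big(j_cE-J\big)+\chi(r)\,E\;}
\label{crit}
\end{equation}
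If (\ref{crit}) holds, one direction $n$ in the equatorial plane works for all sufficiently large $\sigma$. If it fails, then for every $\sigma$ and $n$ with $e^\infty_-<0$, the plasmoid $u_+$ falls into the hole without getting beyond $\max(r,\rp)$.
\end{theorem}

\pf Put $s=\sqrt\Delta/a\in(0,1)$ and $\mu=\sqrt{1-s^2}=r\sqrt h/a$. Represent a causal vector by the point
\[
(v_r,v_\phi)=(W,\sqrt\Delta J)/P
\]
of the closed unit disk. Equatorial null vectors lie on the boundary circle and timelike vectors lie inside. Positive linear combinations become convex combinations. We have
\[
\frac{r^2E}{P}=1+\frac{v_\phi}{s},\qquad j=\frac JE=\frac{r^2v_\phi}{\sqrt\Delta+av_\phi}.
\]
Thus $E<0$ means $v_\phi<-s$, and $j$ increases with $v_\phi$ where $E>0$.

Mark four points on the circle. The points $C=(-\mu,-s)$ and $\bar C=(\mu,-s)$ are the photons of zero energy. The point $O=(1,0)$ is the outgoing photon with $J=0$. The point $B$ is the critical photon, with
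\[
E_B=1,\qquad J_B=j_c,\qquad P_B=r^2-aj_c,\qquad W_B=-r\chi .
\]
It lies on the upper half of the circle and has $|W_B|\le P_B<r^2$. It is ingoing for $r>\rp$ and outgoing for $r<\rp$. The clockwise order is $C,B,O,\bar C$.

Define the linear functional
\begin{equation}
\Psi=-W-\mu P+(\mu P_B+W_B)E=-W-r\sqrt h\,(j_cE-J)-r\chi E .
\label{Psi}
\end{equation}
It vanishes on the chord $CB$ and is negative on the side containing $\bar C$. Condition (\ref{crit}) says that $\Psi(U)<0$.

\emph{Step 1: sufficiency.} Every photon on the open arc $BO$ escapes, as follows from (\ref{G}) and Lemma~\ref{l1}. If $r\le\rp$, it is outgoing with $0<j<j_c$ and meets no turning point. If $r>\rp$ and it is outgoing, then $0<j<j_0(x)$ for all $x\ge r$. In the remaining case $j>j_c$, so it turns at a simple zero of $\mathcal R$ in $(\rp,r]$ and then moves out. Every photon on the open arc $C\bar C$ below $v_\phi=-s$ has negative energy.

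Suppose $\Psi(U)<0$. The chord $\bar CO$ cuts off a cap lying in $v_r>0$, so $U$ is strictly between the chords $CB$ and $\bar CO$. Move the first chord continuously into the second, sliding its ends along the two arcs. The point $U$ changes side, so some intermediate chord contains it. Hence $2U=q_++q_-$, where $q_\pm$ are null, $q_+$ escapes and $E(q_-)<0$. The vector $n=(q_+-q_-)/2$ is a unit vector orthogonal to $U$.

With this $n$, $u_\pm/\gamma\to q_\pm$ as $\sigma\to\infty$. For large $\sigma$ we get $e_-^\infty\le E(u_-)<0$, and $u_-$ is captured by Lemma~\ref{l2}(c). The polynomial $\mathcal R/\gamma^2$ of $u_+$ converges coefficientwise to that of $q_+$. Along the path of $q_+$ the latter is positive, apart from at most one simple zero. So $u_+$ reaches any given $R$ when $\sigma$ is large. For $l=\infty$ both polynomials are quartics with positive leading coefficient, and $u_+$ reaches infinity.

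\emph{Step 2: $e^\infty<0$ implies $\Psi<0$.} Let $u$ be a unit timelike vector with $e^\infty<0$. If $E\le0$, it is an interior point of the disk with $v_\phi\le-s$. This segment lies on the negative side of $CB$, so $\Psi(u)<0$.

Now let $E>0$. Then $Eu^t<1/4$, while (\ref{ut}) gives $u^t\ge P/\Delta$. Hence $\Delta>4EP$. Using $\Delta J^2=s^2(P-r^2E)^2$, we find
\[
W^2\le P^2-\Delta J^2-\Delta r^2<\mu^2P^2-2(1+\mu^2)r^2EP<\big[\mu P-(\mu+\mu^{-1})r^2E\big]^2 .
\]
The third expression is positive, so the quantity in brackets is positive too. Since $(\mu+\mu^{-1})r^2>\mu P_B+W_B$, it follows that $|W|<\mu P-(\mu P_B+W_B)E$. Thus $\Psi(u)<0$.

\emph{Step 3: $\Psi>0$ implies capture when $r\le\rp$.} Let $u$ be unit timelike with $\Psi(u)>0$. Then $E>0$ by the first part of Step 2. By Lemma~\ref{l2}(c), it is enough to exclude that $W>0$ and the orbit reaches $\rp$.

Suppose it does. Lemma~\ref{l2}(a) at $\rp$ gives $J\le j_cE$, that is, $P\ge P_BE$. Also $\mathcal R(\rp)\ge0$ gives $\mathcal K+r^2\le P(\rp)^2/\Delta(\rp)$. Therefore
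\[
W^2\ge E^2\,F(P/E),\qquad F(z)=z^2-\frac{\Delta(r)}{\Delta(\rp)}\,(z+\rp^2-r^2)^2 .
\]
The function $F$ is convex, with $F(0)\le0$ and $F(P_B)=W_B^2\ge0$. It is therefore nondecreasing for $z\ge P_B$. We have shown that every outgoing timelike orbit with $E>0$ that reaches $\rp$ satisfies
\begin{equation}
J\le j_cE,\qquad W\ge W_BE .
\label{esc}
\end{equation}
By (\ref{Psi}), these inequalities give $\Psi(u)\le0$, a contradiction.

\emph{Step 4: $\Psi>0$ implies capture when $r>\rp$.} Now $B$ and $C$ are both ingoing, so the cap $\Psi>0$ lies in $v_r<0$. Its arc consists of ingoing photons with $E>0$ and $j<j_c$. By (\ref{G}), all of them reach the horizon.

Let $u$ be unit timelike and lie in this cap. The line from $C$ through $u$ meets the arc at a photon $q$. After normalizing the null vectors $q$ and $C$, the equatorial part of $u$ equals $q+C$. For $r_+<x\le r$, Eq.~(\ref{rad}) gives
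\[
\mathcal R(x)\ge P(x)^2-\Delta(x)(\mathcal K+r^2)=P(x)^2-\frac{\Delta(x)}{\Delta(r)}\big[P(r)^2-W^2\big]\equiv S(u,u).
\]
The quadratic form $S$ does not involve $u_\theta$, so we may expand it on $q+C$. The term $S(q,q)$ is the radial potential of $q$ and is positive. The other terms are
\begin{align*}
S(C,C)&=P_C^2\big[1-\Delta(x)/a^2\big]\ge\mu^2P_C^2,\\
S(q,C)&=\Delta(x)\left\{P_C\left[\frac{P_q(x)}{\Delta(x)}-\frac{P_q(r)}{\Delta(r)}\right]+\frac{W_qW_C}{\Delta(r)}\right\}\ge0 ,
\end{align*}
where we used Lemma~\ref{l2}(b) and $W_q,W_C<0$. So $\mathcal R$ stays bounded away from zero down to the horizon, and the ingoing orbit is captured.

\emph{Step 5: necessity.} By linearity, $\Psi(u_+)+\Psi(u_-)=2\gamma\Psi(U)$. If (\ref{crit}) fails and $e^\infty_-<0$, Step 2 gives $\Psi(u_+)>0$. Steps 3 and 4 complete the proof. \epf

For $r>\rp$ the chord $CB$ lies in $v_r<0$, so (\ref{crit}) holds whenever $U^r=0$. Complete extraction is therefore possible on every orbit in Proposition~\ref{p1}.

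\subsection{Spin Thresholds for Freely Plunging Plasma}

By a \emph{free plunge} we mean an equatorial timelike geodesic that falls from $r\ge r_E$ to the horizon. It has $E>0$. It enters the criterion only through the constant of motion
\begin{equation}
y=2E\,(j_cE-J).
\end{equation}
When $a>a_c$, the black hole enters only through the number
\begin{equation}
\bar Y=\max_{\rp\le r\le r_E}Y(r),\qquad Y(r)=a-hj_c+\sqrt h\,\chi .
\label{Y}
\end{equation}
The end values are $Y(\rp)=\sqrt{\Delta(\rp)}<a$ and $Y(r_E)=a$.

\begin{theorem}\label{t2}
(i) If $a\le a_c$, no free plunge allows complete extraction.

(ii) If $a>a_c$, a free plunge allows complete extraction at some X-point if and only if $y<\bar Y$. For $\rp\le r<r_E$, the successful X-points are exactly those with $y<Y(r)$.

(iii) For every $a>a_c$, there are free plunges from arbitrarily large radius with $y<\bar Y$.
\end{theorem}

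For Kerr, where $a_c=M/\sqrt2$, the value of the threshold in (i) and (iii) is known from the particle processes of Refs.~\cite{global,zp}.

\medskip
\pf Fix $r<r_E$ and $0<j\le j_0(r)$. Write $\mathcal G=\mathcal G(r;j)$ and $\delta=jE-J$. Equation (\ref{rad}) becomes
\begin{equation}
(rU^r)^2=E^2\mathcal G+2E\delta\,(a-hj)+h\delta^2-\Delta .
\label{Ur}
\end{equation}
Since $(a-hj)^2-h\mathcal G=\Delta$ and $a-hj\ge a-hj_0=\sqrt\Delta$, this gives
\begin{equation}
(rU^r)^2-\big(\sqrt h\,\delta+E\sqrt{\mathcal G}\big)^2=\Delta\left[\frac{2E\delta}{a-hj+\sqrt{h\mathcal G}}-1\right].
\label{id}
\end{equation}
Take $r\le\rp$ and $j=j_0(r)$, so that $\mathcal G=0$. If
\begin{equation}
2E\,\big(j_0(r)E-J\big)\ge\sqrt{\Delta(r)},
\label{inner}
\end{equation}
then $r|U^r|\ge\sqrt h\,(j_0E-J)$. As $j_0\ge j_c$ and $\chi\le0$, condition (\ref{crit}) fails. Moreover, if (\ref{inner}) holds at one radius not exceeding $\rp$, it holds at all smaller radii, because its left side grows inward and its right side shrinks.

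(i) Here $r_E\le\rp$. At $r_E$, inequality (\ref{inner}) is the statement $\mathcal R(r_E)\ge0$, which holds for a free plunge. So (\ref{crit}) fails throughout the ergosphere.

(ii) The plunge crosses $\rp$, so $j_cE-J\ge0$ by Lemma~\ref{l2}(a). For $r\ge\rp$, Eq.~(\ref{id}) with $j=j_c$ then shows that (\ref{crit}) is equivalent to $y<Y(r)$. If $y\ge\bar Y$, then (\ref{inner}) holds at $\rp$, and the inner X-points fail as well.

(iii) Fix $y$ with $\sqrt{\Delta(\rp)}<y<a$, and put $J=j_cE-y/(2E)$. The algebraic identity (\ref{Ur}) reads
\[
(rU^r)^2=E^2\chi^2+y\,(a-hj_c)-\Delta+\frac{hy^2}{4E^2}.
\]
The function $\chi$ vanishes only at $\rp$, where $y(a-hj_c)-\Delta=\sqrt\Delta\,(y-\sqrt\Delta)>0$. For large $E$ the right side is therefore positive on any given interval $[r_+,R]$. Finally, $y<a\le\bar Y$. \epf

The spins $0.2M$ to $0.4M$ reported for the plunging region in Ref.~\cite{aslam} are far below $a_c$. By Theorems~\ref{t1} and \ref{t2}, the partner of every negative-energy plasmoid produced there is swallowed too.

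We now evaluate $\bar Y$ for Kerr with $M=1$. Put $z=\sqrt{\rp}$, so that $a=z(3-z^2)/2$ and $j_c=z^3$. Near $r_E=2$ the term $\sqrt h\,\chi$ dominates $hj_c$. Hence $\bar Y>a$, and the maximum is attained at an interior radius $r=x^2$. Equation (\ref{Y}) implies $(Y-a)^2=h\,(r^2-2j_cY)$. Differentiating this with $Y'=0$ gives
\[
2j_c\bar Y=r^2(r-1),\qquad \bar Y=a+\sqrt r\,(2-r).
\]
Eliminating $\bar Y$ yields $(x^3+z^3)^2=(x+z)^2(x^2-2xz+3z^2)$. With $\tau=x/z>1$ we obtain the closed form
\begin{equation}
z^2=\frac{\tau^2-2\tau+3}{(\tau^2-\tau+1)^2},\qquad a=\frac{z(3-z^2)}2,\qquad \bar Y=a+\tau z\,(2-\tau^2z^2).
\label{param}
\end{equation}
The first expression is strictly decreasing for $\tau\ge1$, so $a$ determines $\tau$ uniquely.

Two flows are of special interest \cite{bpt}. The marginally bound orbit has $E=1$ and $J=r_{mb}=(1+\sqrt{1-a})^2$. The ISCO has $E^2=1-2/(3r_I)$ and $J=r_I/\sqrt3$, where $a=\sqrt{r_I}\,(4-\zeta)/3$ and $\zeta=\sqrt{3r_I-2}$. Their values of $y$ are
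\begin{equation}
y_{mb}=2\,(z^3-r_{mb}),\qquad y_I=2\Big(1-\frac{2}{3r_I}\Big)\Big(z^3-\frac{r_I^{3/2}}{\zeta}\Big).
\label{ys}
\end{equation}

\begin{proposition}\label{p2}
In Kerr with $M=1$, the equations $y_I=\bar Y$ and $y_{mb}=\bar Y$ each have exactly one root in $(1/\sqrt2,\,2\sqrt2/3]$. These are
\[
a_I\simeq0.8002,\qquad a_b\simeq0.7656 .
\]

(i) The plunge from the ISCO allows complete extraction if and only if $a>a_I$.

(ii) Some free plunge with $E\le1$, starting at $r\ge r_I$, allows complete extraction if and only if $a>a_b$.
\end{proposition}

\pf We first show that $\bar Y$ increases with $a$. Write
\[
Y-a=\sqrt{h\,(r^2-2aj_c)+h^2j_c^2}-hj_c .
\]
For $\rp<2$, both $j_c$ and $2aj_c=\rp^2(3-\rp)$ decrease as $a$ grows. So $Y-a$ increases wherever it is positive, and the interval $[\rp,2]$ widens.

Next, $y_{mb}$ and $y_I$ decrease. We have $-dj_c/da=2z^2/(z^2-1)$ and $-dr_{mb}/da=1+(1-a)^{-1/2}$. Since $1-a=(z-1)^2(z+2)/2$,
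\[
\frac{2z^2}{z^2-1}-1>\frac1{z-1}>\frac1{\sqrt{1-a}},
\]
so $y_{mb}$ decreases on the whole range $a<1$. For the ISCO,
\[
-\frac{d}{da}\frac{r_I^{3/2}}{\zeta}=\Big(1+\frac2{\zeta^2}\Big)\frac{\zeta+1}{\zeta-1}.
\]
For $1/\sqrt2<a\le0.82$ we have $\zeta>2.5$, so this is below $3.1$, while $-dj_c/da>4$. For $0.82\le a\le2\sqrt2/3$ we have $\zeta\ge2$ and $\rp<1.8$, so it is at most $4.5$, while $-dj_c/da>4.5$. Both positive factors of $y_I$ therefore decrease. Table~\ref{tab} exhibits the sign changes, so each root exists and is unique.

\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
$\tau$ & $a$ & $\bar Y$ & $y_{mb}$ & $y_I$\\ \hline
1.0294 & 0.76540 & 0.76892 & 0.76959 & \\
1.0296 & 0.76577 & 0.76934 & 0.76871 & \\
1.0491 & 0.80003 & 0.80957 & & 0.81012\\
1.0492 & 0.80019 & 0.80977 & & 0.80965
\end{tabular}
\caption{Direct substitution in Eqs.~(\ref{param}) and (\ref{ys}). The quoted roots are interpolated within these brackets.}\label{tab}
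\end{table}

(i) For $a<2\sqrt2/3$ the ISCO is outside the ergosphere, and Theorem~\ref{t2} applies. For larger spins $\rp<r_I\le2$. Then (\ref{crit}) holds just inside $r_I$, where $U^r\to0$ while the right side stays positive.

(ii) Orbits with $E=1$ and $J$ slightly below $r_{mb}$ plunge from rest at infinity, and their $y$ is arbitrarily close to $y_{mb}$. They succeed for $a>a_b$.

Conversely, by Theorem~\ref{t2}(i) it remains to treat $1/\sqrt2<a\le a_b$. Then $2<r_{mb}<r_I$, so the plunge crosses $r_{mb}$, where $h<0$. Evaluate all functions at $r_{mb}$, and put $\eta=j_0-J/E$ and $\eta_c=j_0-j_c$. We have $\eta\ge\eta_c>0$. The condition $\mathcal R\ge0$ reads $E^2\eta\,(2\sqrt\Delta+h\eta)\ge\Delta$. Hence
\[
y=2E^2(\eta-\eta_c)\ge\frac{2\Delta\,(1-\eta_c/\eta)}{2\sqrt\Delta+h\eta}.
\]
The right side increases with $\eta$. Since $E\le1$, $\eta$ is at least the smaller root of $\eta\,(2\sqrt\Delta+h\eta)=\Delta$. That root belongs to the marginally bound orbit, and there the right side equals $y_{mb}$. Thus $y\ge y_{mb}\ge\bar Y$. \epf

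Part (i) proves the existence of the limit found numerically in Ref.~\cite{ys} and refines its value $0.8005$. Part (ii) shows that this limit belongs to one particular flow and is not a limit of the mechanism.

For $l=\infty$ and $\kappa>0$, the substitution
\[
r=M\hat r/c_0,\qquad a=M\hat a/\sqrt{c_0},\qquad E=\sqrt{c_0}\,\hat E,\qquad J=M\hat J/c_0
\]
turns (\ref{Ur}) into its Kerr form and multiplies both $y$ and $Y$ by $M/\sqrt{c_0}$. The two RASN thresholds are therefore $a_IM/\sqrt{1-\kappa}$ and $a_bM/\sqrt{1-\kappa}$, where a bound flow now means $E^2\le1-\kappa$.

\subsection{Magnetically Driven Inflow at Arbitrarily Low Spin}

The bound $a>a_c$ relied on the conservation of $E$ and $J$ along the inflow. Magnetic torques remove this restriction and can drive the plasma energy through zero \cite{takahashi}. We adopt the model of Ben Achour and El Mellah \cite{be}, in which the upstream plasma moves with the electric drift velocity measured by zero angular momentum observers (ZAMOs).

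Let $\alpha$ be the lapse and $\omega$ the frame-dragging rate, with $\Omega_H=\omega(r_+)$. Consider a stationary axisymmetric field whose lines thread the horizon and rotate with angular velocity $\Omega_F$. Next to the equatorial current sheet, its ZAMO components are
\begin{equation}
\bm B=B_r(\bm e_r+b\,\bm e_\phi),\qquad \bm E=-v_F\,\bm e_\phi\times\bm B,\qquad v_F=\frac{\sqrt{g_{\phi\phi}}\,(\Omega_F-\omega)}{\alpha}.
\end{equation}
We assume that $b(r)$ is continuous, that the field is magnetically dominated ($v_F^2<1+b^2$), and that it obeys the horizon regularity condition $b/v_F\to1$ \cite{znajek}. We also assume $0<\Omega_F<\Omega_H$, as in the BZ process. The drift velocity and its energy are
\begin{equation}
\bm v_D=\frac{v_F\,(\bm e_\phi-b\,\bm e_r)}{1+b^2},\qquad E_U=\frac{\alpha}{\sqrt{1-v_D^2}}\left[1+\frac{\omega}{\Omega_F-\omega}\,\frac{v_F^2}{1+b^2}\right].
\label{drift}
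\end{equation}

For the slowly rotating BZ split monopole in Kerr with $M=1$, write $r=2-(5-D)a^2/8$. The X-points admitted in Ref.~\cite{be} are those with positive upstream energy at leading order, namely $2<D<5$. On this range, Eqs.~(13), (17) and (21) of that paper give
\begin{equation}
E_U=\frac{a(D-2)}{4\sqrt D}+O(a^3),\qquad U^r=-\frac{a}{4\sqrt D}+O(a^3),\qquad J_U=-\frac2{\sqrt D}+O(a^2).
\label{bz}
\end{equation}
Let $\sigma_{\min}(a)$ be the infimum of the magnetizations for which some such X-point and some $n$ give $e^\infty_-<0$ with $u_+$ escaping to infinity.

\begin{theorem}\label{t3}
(i) For every RASN black hole with $a>0$ and every field as above, complete extraction is possible on an interval of X-points at which the drift has positive energy.

(ii) For the BZ split monopole in Kerr,
\begin{equation}
\lim_{a\to0}\frac{a^2}{M^2}\,\sigma_{\min}(a)=16+4\sqrt{17}\simeq32.5 .
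\label{law}
\end{equation}
\end{theorem}

\pf Any future unit timelike vector $u_+\ne U$ arises from (\ref{model}) for a suitable $n$, with
\begin{equation}
\gamma=-U\cdot u_+,\qquad E(u_-)=2\gamma E_U-E(u_+).
\label{pair}
\end{equation}
In both constructions below we take $u_+$ equatorial and outgoing, with $J=0$ and energy $E_+$. Its radial potential is $r^2(E_+^2r^2-\Delta)$. For large $E_+$ it reaches any given $R$, and it reaches infinity if $l=\infty$. In Kerr, $E_+=1$ is enough.

(i) As $r\to r_+$ we have $|v_F|\to\infty$, so the bracket in (\ref{drift}) tends to $-\Omega_F/(\Omega_H-\Omega_F)<0$. At $r_E$ every future timelike vector has positive energy. So $E_U$ has an outermost zero $r_0\in(r_+,r_E)$, and $0<4P_UE_U<\Delta$ on an interval just outside $r_0$. Since $|W|\le P$ for causal vectors, (\ref{dot}) gives $\gamma\le2P_UE_+/\Delta$. On that interval, for every $E_+$,
\[
e^\infty_-\le E(u_-)\le E_+\left(\frac{4P_UE_U}{\Delta}-1\right)<0 .
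\]
The plasmoid $u_-$ is captured by Lemma~\ref{l2}(c).

(ii) To leading order in $a$,
\[
\Delta=\tfrac14a^2(D-1),\qquad \sqrt h=\tfrac14a\sqrt{5-D},\qquad P_U=a\sqrt D,\qquad W_U=-a/\sqrt D .
\]
Also $\rp\to3$, $j_c\to3\sqrt3$ and $\chi\to-2$. Both the critical photon $B$ and the vector $u_+$ with $E_+=1$ have bounded $J$ and $P,W=4+O(a)$. By (\ref{dot}), both $-U\cdot B$ and $-U\cdot u_+$ equal
\begin{equation}
\frac{\Gamma(D)}{a}+O(1),\qquad \Gamma(D)=\frac{4(D+1)}{\sqrt D\,(D-1)} .
\label{Gam}
\end{equation}
The function $\Gamma$ is decreasing. Let $D_*=(1+\sqrt{17})/2$ be the positive root of $D^2-D-4$. Then $\Gamma(D_*)^2=D_*(D_*+1)^2=16+4\sqrt{17}$.

For the upper bound, fix $2<D<D_*$. By (\ref{bz})--(\ref{Gam}),
\[
E(u_-)\to\frac{D^2-D-4}{D(D-1)}<0,\qquad a^2\sigma=a^2(\gamma^2-1)\to\Gamma(D)^2 .
\]
Letting $D\to D_*$ gives $\limsup a^2\sigma_{\min}\le\Gamma(D_*)^2$.

For the lower bound, consider any successful event, now with arbitrary $u_+$. Step 5 of the proof of Theorem~\ref{t1} requires $\Psi(U)<0$, and
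\[
\Psi(U)=\frac{a}{\sqrt D}\Big[D-1-\sqrt{5-D}\Big]+O(a^2).
\]
The bracket is increasing and vanishes at $D_*$, so $D\le D_*+O(a)$.

The escaping plasmoid has $E_+\ge1$. It starts inside $\rp$, so it is outgoing by Lemma~\ref{l2}(c) and satisfies (\ref{esc}). Equation (\ref{dot}) gives
\[
r^2\gamma=\frac{r^2P_U}{\Delta}\,E_+-\Big(\frac{aP_U}{\Delta}+J_U\Big)J_++\frac{|W_U|}{\Delta}\,W_+ .
\]
The coefficient in parentheses is positive, because $P_U\ge\sqrt\Delta|J_U|$ and $a>\sqrt\Delta$. Inserting (\ref{esc}) therefore yields
\[
\gamma\ge E_+\,(-U\cdot B)\ge\Gamma(D_*)/a+O(1).
\]
Hence $\liminf a^2\sigma_{\min}\ge\Gamma(D_*)^2$. \epf

This does not conflict with Ref.~\cite{global}, since the upstream plasma is not in free fall. Nor does it conflict with Ref.~\cite{wan}, where ejection follows the field. In our construction, the angle $\xi$ between the ejection axis and the comoving field satisfies $\cos\xi\to(D-1)/(D+1)$, which is about $64^\circ$ at $D_*$. Such oblique ejection is allowed in the model of Ref.~\cite{be}.

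\section{CONCLUSION}

We have reduced complete energy extraction by equatorial reconnection to the single inequality (\ref{crit}). It holds for the whole RASN family and for any inflow with positive energy. For $l=\infty$ it gives the following sharp thresholds, with $\kappa=kKN(N^2-1)/6$.

\begin{center}
\begin{tabular}{l|c}
Upstream plasma & Threshold for $a\sqrt{1-\kappa}/M$\\ \hline
Plunge from the ISCO & $0.8002$\\
Best bound free plunge & $0.7656$\\
Circular orbits, or best free plunge of any energy & $1/\sqrt2$\\
Drift in an energy-extracting magnetosphere & $0$
\end{tabular}
\end{center}

For finite $l$, the third row is replaced by Eq.~(\ref{ac}), the last row is unchanged, and each free plunge is decided by $y<\bar Y$. Extraction at low spin, which Ref.~\cite{aslam} attributed to the geodesic plunge, cannot be completed by that flow. It can be completed by a magnetically driven inflow, at the cost (\ref{law}) for the BZ monopole.

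These statements concern the kinematic model (\ref{model}) with ballistic plasmoids and a free ejection direction. Energy is measured with $\partial_t$, as in Ref.~\cite{aslam}; for finite $l$ this is a choice of frame at infinity. We have not estimated how often a real current sheet has a successful orientation, so we make no claim about the mean power. Radiation from a plasmoid before its capture \cite{ys,be} and magnetic forces acting after ejection are also outside the model, and are natural subjects for further work.

\end{document}
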